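\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\SSS{{\mathbb S}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Cl{\operatorname{Cl}}
\def\ord{\operatorname{ord}}
\def\ddiv{\operatorname{div}}
\def\Aut{\operatorname{Aut}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title[On Chow quotients of spherical varieties]%
{On Chow quotients of $\KK^*$-actions on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the normalized Chow quotient of any $\KK^*$-action on a projective horospherical variety is of Fano type and thus a Mori dream space. The same holds for one-parameter subgroups acting on compactifications of reductive groups. For quadrics, Grassmannians and the other cominuscule varieties, we give generators and relations of the Cox ring, with no restriction on the weights. For spherical varieties in general, finite generation fails.
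\end{abstract}

\maketitle

\section{Introduction}

Let a torus act on a normal projective variety $X$ over an algebraically closed field $\KK$ of characteristic zero. The general orbit closures form a family of cycles, and completing this family inside the Chow variety gives the Chow quotient~\cite{KSZ}. We always write $Y$ for its normalization. By a Mori dream space we mean a normal projective variety with finitely generated divisor class group and Cox ring. B\"aker, Hausen and Keicher~\cite{BHK} raised the following question.

\begin{problem}
\label{prob}
Suppose that $X$ is a Mori dream space.
\begin{enumerate}
\item Decide whether $Y$ is one as well.
\item If so, determine the Cox ring $\mathcal{R}(Y)$.
\end{enumerate}
\end{problem}

Their main result~\cite[Thm.~1.2]{BHK} answers~(i) positively for $\KK^*$-actions on smooth quadrics. In~\cite[Thm.~1.3]{BHK}, they also solve~(ii) for these actions, provided that the weights satisfy a coprimality condition and that at least three or four of them have minimal absolute value. Later, Castravet and Tevelev~\cite{CT} showed that $\overline{M}_{0,n}$, a Chow quotient of a Grassmannian by a torus of high rank, is not a Mori dream space for large $n$.

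For $\KK^*$-actions, most further results concern the equalized case, where no nontrivial finite isotropy occurs. The spaces of complete collineations, quadrics and skew forms are Chow quotients of this kind~\cite{Th}, and their Cox rings are studied in~\cite{Br2,HL,Ma}. For equalized actions on convex varieties of Picard number one, the boundary, the nef cone and the canonical class of $Y$ are determined in~\cite{OS}, building on~\cite{ORSW}.

We allow arbitrary weights and singular $X$. Let $G$ be a connected reductive group. A normal $G$-variety is \emph{horospherical} if it has an open orbit whose isotropy groups contain maximal unipotent subgroups. Examples are toric varieties, flag varieties and normal quadrics of any rank. We call a normal $G$-variety \emph{of group type} if it has an open orbit $G \times^P H$, where $H$ is a connected reductive group and a parabolic subgroup $P \subseteq G$ acts on $H$ from the left and the right via an epimorphism $P \to H \times H$. Examples are the equivariant compactifications of $H$ and the generic determinantal varieties. Finally, $Y$ is \emph{of Fano type} if $(Y,\Gamma)$ is klt and $-(K_Y+\Gamma)$ is ample for some $\Gamma \ge 0$. Such a variety is a Mori dream space~\cite{BCHM}.

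\begin{theorem}
\label{main1}
Let $\KK^*$ act nontrivially on a normal projective variety $X$. Assume that $X$ is horospherical, or that $X$ is a $G$-variety of group type and $\KK^*$ acts through~$G$. Then the normalized Chow quotient is of Fano type. In particular, it is a Mori dream space.
\end{theorem}

Our second result concerns Problem~\ref{prob}~(ii). Let $X$ be \emph{cominuscule}, that is, a smooth quadric of dimension at least three, a Grassmannian, a Lagrangian Grassmannian, a spinor variety, the Cayley plane or the Freudenthal variety. We leave aside the projective spaces, whose Chow quotients are toric~\cite{KSZ}. The minimal embedding of $X$ has coordinates $T_J$ indexed by certain order ideals $J$ of a finite poset $\Pi$; for a Grassmannian, these are the Young diagrams in a rectangle. The equations of $X$ are the straightening relations
$$
T_JT_{J'} \ - \ \sum c_{M,M'} \, T_MT_{M'},
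$$
which express the nonstandard quadratic monomials by standard ones, see Construction~\ref{constr:poset}. After conjugation, an effective $\KK^*$-action gives $T_J$ the weight $\lambda(J)$, where $\lambda(A) := \sum_{p \in A} \lambda_p$ for $A \subseteq \Pi$, with integers $\lambda_p \ge 0$.

Let $F_1,\ldots,F_l$ be the fixed point components whose normal bundle has at least two positive and at least two negative weights, counted with multiplicity. Let $d_j$ be the greatest common divisor of the positive weights at $F_j$ times that of the negative ones. Pick a coordinate point in $F_j$ and let $I_j$ be its index. To each term of a straightening relation we attach the vector $\eta = (\eta_1,\ldots,\eta_l)$ given by
$$
\eta_j \ := \ \frac{\lambda(M \setminus I_j) + \lambda(M' \setminus I_j) - \lambda(J \setminus I_j) - \lambda(J' \setminus I_j)}{d_j}.
$$

Two kinds of actions on quadrics have a slightly different answer. Write a quadric in $\PP_r$ as $V(q_0 + \ldots + q_m)$ with $q_i = T_{2i}T_{2i+1}$, except that $q_m = T_r^2$ for even~$r$. Shift the weights such that the variables of $q_i$ have weights $\pm a_i$, where $a_0 \ge \ldots \ge a_m \ge 0$ lie in $\frac{1}{2}\ZZ$. We call the action a \emph{dilation} if $a_1 = 0$, and \emph{reflecting} if $r$ is even and $a_0,\ldots,a_{m-1}$ are odd.

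\begin{theorem}
\label{main2}
Let $\KK^*$ act effectively on a cominuscule variety $X$ other than a projective space. If the action is neither a dilation nor reflecting, then all $\eta_j$ are nonnegative integers and
$$
\mathcal{R}(Y) \ = \ \KK[T_J, S_1,\ldots,S_l] \ \big/ \
\Big\langle T_JT_{J'} - \sum c_{M,M'} \, T_MT_{M'} S^{\eta} \Big\rangle .
$$
The group $\Cl(Y)$ is the subgroup of $\ZZ^{2+l}$ generated by
$$
\deg(T_J) = \bigl(1,\lambda(J),-\lambda(J \setminus I_1),\ldots,-\lambda(J \setminus I_l)\bigr),
\qquad
\deg(S_j) = d_je_{2+j}.
$$
For a reflecting action, $\mathcal{R}(Y)$ is the subalgebra of the above algebra obtained by replacing the generator $T_r$ with $T_r^2$. For a dilation, $Y$ is a projective space.
\end{theorem}

In particular, we obtain a version of~\cite[Thm.~1.3]{BHK} for all weights, with the exponents in closed form.

\begin{corollary}
\label{cor:quadric}
Consider an effective $\KK^*$-action, not a dilation, on a smooth quadric of dimension at least three. Let $c_j$ be the weight of the coordinates not vanishing on $F_j$. Then $\mathcal{R}(Y)$ is generated by $T_0,\ldots,T_r,S_1,\ldots,S_l$, with $T_r^2$ in place of $T_r$ in the reflecting case, subject to the single relation
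$$
\sum_{i=0}^m q_i S_1^{\eta_{i1}} \cdots S_l^{\eta_{il}},
\qquad\qquad
\eta_{ij} \ := \ \frac{\max\bigl(0, \, a_i - \max(|c_j|,a_{m-1})\bigr)}{d_j}.
$$
\end{corollary}

All varieties in Theorem~\ref{main1} are spherical, and one would like to have the statement for every spherical variety. This is false. We also determine the dimensions in which Problem~\ref{prob}~(i) always has a positive answer for $\KK^*$.

\begin{theorem}
\label{main3}
Let $Y$ be the normalized Chow quotient of a $\KK^*$-action on $X$.
\begin{enumerate}
\item
Let $X$ be the blow-up of $\PP_3 \times \PP_3$ along the diagonal, a smooth spherical Fano variety. If $\KK^*$ acts on both factors with weights $0,25,54,126$, then $Y$ is not a Mori dream space.
\item
If $X$ is a Mori dream space of dimension at most three, then so is $Y$. This fails for some smooth Mori dream space $X$ of dimension four.
\end{enumerate}
\end{theorem}

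All proofs rest on a description of the prime divisors of $Y$ by valuations, given in Section~\ref{sec:val}. The main point for Theorem~\ref{main1} is Theorem~\ref{thm:crit}, which controls the discrepancies of these divisors without listing them; it is applied in Section~\ref{sec:pf1}. For Theorem~\ref{main2}, proven in Section~\ref{sec:pf2}, we do list the divisors and show that standard monomials compute all their valuations at once. Theorem~\ref{main3} is proven in Section~\ref{sec:pf3}. We do not obtain a presentation of $\mathcal{R}(Y)$ in the full generality of Theorem~\ref{main1}.

\tableofcontents

\section{Chow quotients and valuations}
\label{sec:val}

In this section, $\KK^*$ acts effectively on a normal projective variety $X$ of dimension $n \ge 2$. This is no restriction: dividing out a finite kernel does not change $Y$, and for $n=1$ the quotient is a point. A function or tensor field $f$ is \emph{homogeneous of weight}~$w$ if $s^*f = s^wf$ holds for all $s \in \KK^*$. We have $\KK(Y) = \KK(X)^{\KK^*}$ and $\KK(X) = \KK(Y)(u)$ with a function $u$ of weight one, which we fix.

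Embed $X$ equivariantly into a projective space with coordinates $T_j$ of weights~$\zeta_j$, none of them vanishing on $X$. A \emph{level} is a rational number $c$ between the extreme weights and different from all $\zeta_j$. Let $X(c)$ be the set of points having a nonzero coordinate of weight less than $c$ and one of weight greater than $c$. The geometric quotients $Y_c := X(c)/\KK^*$ are finitely many GIT quotients, birational to each other, and they dominate the remaining GIT quotients given by this embedding. Thus, by~\cite[Cor.~2.6 and~2.7]{BHK}, the variety $Y$ is the normalization of the closure of the common open part of the $Y_c$ in $\prod Y_c$.

The following is a valuative version of the chains of orbits of~\cite{BS}; compare also the polyhedral divisors of~\cite{AH}.

\begin{construction}
\label{constr:chain}
Let $v$ be a nontrivial $\ZZ$-valued valuation of $\KK(Y)/\KK$. Its invariant extensions to $\KK(X)$ with rational values are
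$$
v_t\Big(\sum f_w u^w\Big) \ := \ \min_w \, (v(f_w) + wt),
\qquad t \in \QQ .
$$
For homogeneous $f$, the function $t \mapsto v_t(f)$ is affine and its slope is the weight of $f$. Let $t_1 < \ldots < t_k$ be the break points of $t \mapsto \min_j v_t(T_j/T_0)$ and set $t_0 := -\infty$, $t_{k+1} := \infty$. Let $Z_i \subseteq X$ be the center of $v_{t_i}$. We call $Z_1,\ldots,Z_k$ the \emph{chain} of $v$. It has the following properties.
\begin{enumerate}
\item
Each $Z_i$ is invariant, is not pointwise fixed and meets some $X(c)$. Each $X(c)$ meets exactly one $Z_i$, and the center of $v$ on $Y_c$ then has the function field $\KK(Z_i)^{\KK^*}$.
\item
For $t_i < t < t_{i+1}$, the center $C_i$ of $v_t$ is pointwise fixed and independent of~$t$. For $i>0$, it is the closure of the limits for $s \to 0$ of general points of~$Z_i$. For $i<k$, it is the closure of the limits for $s \to \infty$ of general points of $Z_{i+1}$.
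\end{enumerate}
\end{construction}

\begin{proof}
The coordinates not vanishing on the center of $v_t$ are those which minimize $v_t(T_j/T_0)$. The minimum is a concave function of $t$, and this gives~(i). For~(ii), take $T_j$ realizing the minimum between $t_i$ and $t_{i+1}$ and set $U_i := X \setminus V(T_j)$. For homogeneous $f \in \mathcal{O}(U_i)$, the affine function $v_t(f)$ is nonnegative on this interval. So $f$ vanishes on $C_i$ and $Z_i$ if its weight is negative, and on $C_i$ and $Z_{i+1}$ if its weight is positive. If the weight is zero, then $f$ vanishes on any one of the three if and only if $v(f)>0$.
\end{proof}

The chain of a prime divisor $E \subseteq Y$ is that of $\ord_E$. We call $E$ \emph{broken} if $k \ge 2$.

\begin{lemma}
\label{lem:div}
In the above setting, the following statements hold.
\begin{enumerate}
\item
The center of $v$ on $Y$ is a divisor if and only if the fields $\KK(Z_i)^{\KK^*}$ generate a subfield of transcendence degree $n-2$ in the residue field of $v$.
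\item
If $E$ is not broken, then $Z_1$ is a divisor and no $Y \to Y_c$ contracts $E$.
\item
Let $Z \subseteq X$ be an invariant prime divisor with generic isotropy group of finite order $m$. Then $\ord_Z$ restricts to $m \ord_E$ for a prime divisor $E \subseteq Y$ having $Z$ in its chain. We say that $Z$ \emph{induces} $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~(i) holds because $Y \to \prod Y_c$ is finite, and~(ii) follows. In~(iii), the weights of the homogeneous units of $\mathcal{O}_{X,Z}$ form the group $m\ZZ$. By effectivity, the weight of a homogeneous uniformizer is coprime to $m$. Hence the restriction $v$ of $\ord_Z$ has the value group $m\ZZ$. Since $\ord_Z$ is one of the $v_t$, the divisor $Z$ belongs to the chain of $v$, and~(i) applies.
\end{proof}

Conversely, any divisor in the chain of $E$ induces $E$, because $X$ is normal.

\begin{construction}
\label{constr:vF}
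Let $U \cong \KK^n$ be an invariant open subset of $X$ with homogeneous coordinates $y_1,\ldots,y_n$ of weights $w_1,\ldots,w_n$, and let $F$ be the closure of its fixed point set. We define $v_F$ to be the monomial valuation of $\KK(X)$ with
$$
v_F(y_j) \ = \ \max(w_j,0).
$$
Set $U^+ := V(y_j;\ w_j<0)$ and $U^- := V(y_j;\ w_j>0)$. If weights of both signs occur, we call $F$ \emph{inner} and set $d_F := \gcd(w_j;\ w_j>0) \cdot \gcd(w_j;\ w_j<0)$.
\end{construction}

\begin{lemma}
\label{lem:vF}
In Construction~\ref{constr:vF}, let $F$ be inner.
\begin{enumerate}
\item
The valuation $v_F$ restricts to $d_F \ord_{E_F}$ for a prime divisor $E_F \subseteq Y$. Its chain satisfies $Z_i = \overline{U^+}$, $C_i = F$ and $Z_{i+1} = \overline{U^-}$ for some $i$.
\item
If a prime divisor $E \subseteq Y$ has $k=2$ and $C_1$ meets $U$, then $E = E_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice of invariant Laurent monomials in the $y_j$. Then $\KK(Y) = \KK(\Lambda)$. The two factors of $d_F$ are coprime and thus $v_F(\Lambda) = d_F\ZZ$. The kernel $\Lambda_0 \subseteq \Lambda$ of $v_F$ has rank $n-2$. It is generated by the invariant monomials in the coordinates of $U^+$ together with those in the coordinates of $U^-$. Write $\Lambda = \Lambda_0 \times y^{\ZZ}$ with $v_F(y) = d_F$.

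We prove~(i). Up to a shift of $t$, the extensions $v_t$ of the restriction of $v_F$ are the monomial valuations with $v_t(y_j) = \max(w_j,0) + tw_j$. Their centers for $t=-1$, $-1<t<0$ and $t=0$ are $\overline{U^+}$, $F$ and $\overline{U^-}$. The residues of a basis of $\Lambda_0$ are algebraically independent, so Lemma~\ref{lem:div}~(i) applies.

We prove~(ii). For $v = \ord_E$, all $v_t(y_j)$ are nonnegative on $[t_1,t_2]$. This gives $Z_1 \cap U \subseteq U^+$ and $Z_2 \cap U \subseteq U^-$. So both fields $\KK(Z_i)^{\KK^*}$ are generated by residues of elements of $\Lambda_0$. By Lemma~\ref{lem:div}~(i), there are $n-2$ algebraically independent ones among these residues. Hence $v$ is trivial on $\KK(\Lambda_0)$. For $w_a>0>w_b$, the invariant monomial $y_a^{-w_b}y_b^{w_a}$ has positive value, and therefore $v(y)>0$. Thus $\ord_E$ and $\ord_{E_F}$ both equal the $y$-adic valuation of $\KK(\Lambda_0)(y)$.
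\end{proof}

\begin{lemma}
\label{lem:image}
An equivariant surjective morphism $\varphi \colon X' \to X$ of normal projective varieties with nontrivial $\KK^*$-actions induces a surjective morphism $Y' \to Y$ of the normalized Chow quotients.
\end{lemma}

\begin{proof}
Let $L$ be a linearized ample bundle defining $X(c)$. Its weights at the fixed points are nonzero. Take a linearized ample bundle $A$ on $X'$. For $N \gg 0$, the weights of $A \otimes \varphi^*L^N$ and $\varphi^*L$ have the same sign at every fixed point. By the Hilbert--Mumford criterion, the semistable locus of the former bundle is $\varphi^{-1}(X(c))$. This gives compatible dominant morphisms $Y' \to Y_c$, and they lift to $Y$.
\end{proof}

\section{Descent of log Calabi--Yau pairs}
\label{sec:crit}

We give a general criterion for $Y$ to be of Fano type. The idea is to descend an invariant anticanonical divisor from $X$ to $Y$ and to show that all broken divisors occur in it with coefficient one.

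\begin{theorem}
\label{thm:crit}
Let $\KK^*$ act nontrivially on a smooth projective variety $X$ of Fano type and let $D$ be an invariant reduced simple normal crossing divisor. Let $\sigma^+,\sigma^-$ be nonzero sections of $\det \mathcal{T}_X(-\log D)$ of weights $q$ and $-q$. Assume the following.
\begin{enumerate}
\item
The pair $(X,\Delta)$ with $\Delta := D + \frac{1}{2}(\ddiv \sigma^+ + \ddiv \sigma^-)$ is log canonical.
\item
At every fixed point, the weights $w_1,\ldots,w_n$ on the fiber of $\Omega_X(\log D)$ satisfy $|w_1| + \ldots + |w_n| \le q$.
\end{enumerate}
Then the normalized Chow quotient $Y$ is of Fano type.
\end{theorem}

\begin{proof}
We may assume that we are in the setting of Section~\ref{sec:val}.

In a first step, we descend $\Delta$. The rational bicanonical form $\theta := (\sigma^+\sigma^-)^{-1}$ is invariant and has the divisor $-2\Delta$. Identify $X$ birationally with $Y \times \KK^*$ by means of $u$. Then $\theta = \theta_Y \otimes (du/u)^2$ with a rational bicanonical form $\theta_Y$ on $Y$. Set $\Delta_Y := -\frac{1}{2}\ddiv \theta_Y$. Then $2(K_Y + \Delta_Y) \sim 0$. For a prime divisor $E$ over $Y$, the log discrepancy of $(Y,\Delta_Y)$ at $E$ is $1 + \frac{1}{2}\ord_E \theta_Y$. This is also the log discrepancy of $(X,\Delta)$ at $E \times \KK^*$, so it is nonnegative.

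\smallskip
\noindent
\emph{Claim.} The divisor $\Delta_Y$ is effective and contains every broken divisor with coefficient one.
\smallskip

Let $E \subseteq Y$ be a prime divisor, $v := \ord_E$, and let $Z_1,\ldots,Z_k$ be its chain. By Lemma~\ref{lem:div}~(i), there are $f_1,\ldots,f_{n-2} \in \KK(Y)$, each regular at the generic point of some $Z_i$, whose residues form a transcendence basis of $\KK(E)$. Moreover, a suitable quotient $g_i$ of two coordinates is a unit at the generic point of $Z_i$ and has a weight $m_i \ne 0$. For $h \in \KK(Y)^*$ with $v(h) \ne 0$, consider
$$
\xi := df_1 \wedge \ldots \wedge df_{n-2} \wedge \frac{dh}{h} \wedge \frac{du}{u},
\qquad
\psi := \bangle{\sigma^+,\xi} \bangle{\sigma^-,\xi} \in \KK(Y).
$$
The first $n-1$ factors of $\xi$ give a top form on $Y$ with a pole of order exactly one along $E$. Since $\theta = \psi^{-1}\xi^2$, the coefficient of $E$ in $\Delta_Y$ equals $1 + \frac{1}{2}v(\psi)$. Note that $\xi$ does not change if we replace $du/u$ with $m_i^{-1}dg_i/g_i$.

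If $k=1$, this replacement shows that $\xi$ has at most a simple pole along the divisor $Z_1$. Thus $\ord_{Z_1}(\psi) \ge -2$. Lemma~\ref{lem:div}~(iii) gives $v(\psi) \ge -2$, as wanted.

Now let $k \ge 2$. As the coefficients of $\Delta_Y$ are at most one, we have to show $v(\psi) \ge 0$. Take $h := g_1^{m_2}g_2^{-m_1}$. Then $v(h) = m_1m_2(t_2-t_1) \ne 0$ and
\begin{equation}
\label{eq:xi}
\xi \ = \ df_1 \wedge \ldots \wedge df_{n-2} \wedge \frac{dg_1}{g_1} \wedge \frac{dg_2}{g_2}.
\end{equation}
For a rational section of a vector bundle, let $v_t$ denote the minimal value of its coefficients with respect to a local frame at the center of $v_t$. We regard differential forms as sections of the exterior powers of $\Omega_X(\log D)$.

Fix $0<i<k$ and choose a homogeneous frame of $\Omega_X(\log D)$ near a general point of $C_i$. Since $C_i \subseteq Z_i \cap Z_{i+1}$, this frame computes $v_t$ for all $t \in [t_i,t_{i+1}]$. Let $a_i$ be the sum of its positive weights and $-b_i$ the sum of its negative weights. The coefficients of an invariant form $\omega$ of any degree are homogeneous of weight at least~$-a_i$. The coefficient of $\sigma^+$ has the weight $q + a_i - b_i$, which is at least $2a_i$ by~(ii). Consequently,
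\begin{align}
v_{t_{i+1}}(\omega) \ &\ge \ v_{t_i}(\omega) - a_i(t_{i+1}-t_i),
\label{eq:form}
\\
v_{t_{i+1}}(\sigma^+) \ &\ge \ v_{t_i}(\sigma^+) + 2a_i(t_{i+1}-t_i).
\label{eq:sigma}
\end{align}
Each factor in~\eqref{eq:xi} is an invariant form which is regular at the generic point of some $Z_i$; assign such an index $i$ to it. Let $\xi_i$ be the product of the factors of index at most $i$. Then $v_{t_1}(\xi_1) \ge 0$ and $v_{t_{i+1}}(\xi_{i+1}) \ge v_{t_{i+1}}(\xi_i)$. Set $a := \sum a_i(t_{i+1}-t_i)$. Applying~\eqref{eq:form} to $\xi_1,\ldots,\xi_{k-1}$ gives $v_{t_k}(\xi) \ge -a$. As $\sigma^+$ is regular, \eqref{eq:sigma} gives $v_{t_k}(\sigma^+) \ge 2a$. The claim now follows from
$$
v(\psi) \ = \ 2v_{t_k}(\xi) + v_{t_k}(\sigma^+) + v_{t_k}(\sigma^-) \ \ge \ 0 .
$$

The last step is a standard perturbation, compare~\cite[Lemma~2.8]{PS}. GIT quotients of a variety of Fano type with respect to ample bundles are of Fano type~\cite[Cor.~3]{BGLM}. So, fix a level $c$ and a klt pair $(Y_c,\Gamma)$ with $-(K_{Y_c}+\Gamma)$ ample. Let $(Y,\Gamma_Y)$ be its crepant pullback. Negative coefficients of $\Gamma_Y$ occur only at divisors contracted by $Y \to Y_c$, and these are broken by Lemma~\ref{lem:div}~(ii). By the claim, $\Theta := (1-\varepsilon)\Delta_Y + \varepsilon\Gamma_Y$ is effective for small rational $\varepsilon>0$. The pair $(Y,\Theta)$ is klt and $-(K_Y+\Theta)$ is nef and big. By Kodaira's lemma, $Y$ is of Fano type.
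\end{proof}

\section{Proof of Theorem~\ref{main1}}
\label{sec:pf1}

We dominate $X$ by a smooth variety whose torus fixed points all lie on full flag varieties, and check the conditions of Theorem~\ref{thm:crit} there. First we reduce the horospherical case to the other one.

\begin{lemma}
\label{lem:horo}
Let $\KK^*$ act on a projective horospherical variety $X$. Then $X$ is of group type for a connected reductive group through which $\KK^*$ acts.
\end{lemma}

\begin{proof}
Let $G \cdot x$ be the open orbit. The normalizer $P$ of $G_x$ is parabolic, and $\SSS := P/G_x$ is a torus acting freely on $G \cdot x$ with quotient $G/P$. This action commutes with $G$. It fixes the colours and the invariant valuations and thus extends to $X$. As $G/P$ is complete, we have $X = G \cdot \overline{\SSS \cdot x}$. Hence $G \cdot x$ is the set of points with finite isotropy group in $\SSS$.

Since $X$ is rational, $\Aut(X)^0$ is linear. Take a Levi subgroup containing the images of $G$ and $\SSS$, and let $G'$ be the centralizer of $\SSS$ in it. Then $G'$ is connected and reductive and contains a maximal torus of $\Aut(X)^0$. After conjugation, $\KK^*$ acts through $G'$. The group $G'$ preserves $G \cdot x$ and acts transitively on $G/P$, with a parabolic isotropy group $P'$. As $P'$ commutes with $\SSS$, it acts on the fiber $\SSS \cdot x$ via an epimorphism $P' \to \SSS$. Now take the group $G' \times \SSS$ and $P' \times \SSS \to \SSS \times \SSS$.
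\end{proof}

We use the following facts on a connected reductive group $H$, see~\cite[Sec.~6.2]{BK}, \cite{BiBr} and~\cite{Br1}. Every projective $(H \times H)$-equivariant completion of $H$ is dominated by a smooth projective toroidal one, say $Z$. The boundary $Z \setminus H$ has simple normal crossings, and the logarithmic tangent bundle is generated by the Lie algebra of $H \times H$. Every point of $Z$ fixed by a maximal torus of $H \times H$ has a Borel subgroup as its isotropy group.

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{lem:horo}, we may assume that $X$ has the open orbit $G \times^P H$ and that the action is given by $\lambda \colon \KK^* \to G$. Choose a maximal torus and a Borel subgroup $\TT \subseteq B \subseteq G$ for which $\lambda$ is dominant. Let $2\varrho$ be the sum of the positive roots.

In a first step, we construct the dominating variety. Let $N$ be the unit component of the kernel of $P \to H \times H$ and let $P' \subseteq P$ be the normalizer of a Borel subgroup of $N$. Then $P = NP'$. So $P'$ is parabolic and maps onto $H \times H$, and the kernel has a solvable unit component. Let $Z$ as above dominate the closure of the fiber $H$ in~$X$ and set
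$$
X' \ := \ G \times^{P'} Z,
\qquad
D \ := \ G \times^{P'} (Z \setminus H),
\qquad
L \ := \ \det \mathcal{T}_{X'}(-\log D).
$$
Then $X'$ is smooth and projective, has a dense $B$-orbit and maps equivariantly onto~$X$. The Lie algebra of $G$ generates $\mathcal{T}_{X'}(-\log D)$. In particular, $L$ is globally generated and the $G$-orbits are the strata of $D$. By the choice of $P'$, every $\TT$-fixed point of $X'$ lies on an orbit $O \cong G/B$. On such an orbit, we have the equivariant residue sequence
\begin{equation}
\label{eq:res}
0 \ \to \ \Omega_O \ \to \ \Omega_{X'}(\log D)|_O \ \to \ \mathcal{O}_O^{\,\operatorname{codim} O} \ \to \ 0,
\end{equation}
where the last term is trivially linearized. Thus $L|_O = \omega_O^{-1}$.

The second step is to define the sections. The unipotent radical of $B$ has a free orbit in $O$, so it acts generically freely on $X'$. Therefore the exterior product of the vector fields of all positive root vectors and of suitable elements of the Lie algebra of $\TT$ is a nonzero section $\sigma$ of $L$. It is a $B$-eigenvector of weight $2\varrho$ and vanishes on every $B$-stable prime divisor outside $D$. Because of the dense $B$-orbit, it is the only eigenvector of this weight up to scalars.

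The restriction $H^0(X',L) \to H^0(O,\omega_O^{-1})$ is nonzero, and its target is the simple module of highest weight $2\varrho$. By complete reducibility, $\sigma|_O$ is a highest weight vector. Its divisor is twice the sum of the Schubert divisors. Let $\sigma'$ be the translate of $\sigma$ by the longest element of the Weyl group. The $\KK^*$-weights of $\sigma$ and $\sigma'$ are $\pm q$ with $q := \bangle{2\varrho,\lambda}$, and we name these sections $\sigma^\pm$ accordingly.

In the third step, we verify the assumptions of Theorem~\ref{thm:crit} for $X'$. The divisor $\Delta - D$ restricts on $O$ to the sum of all Schubert divisors and all opposite Schubert divisors. By~\cite[Main Theorem]{KS}, applied to the Richardson variety $G/B$, this sum is a limit of klt boundaries and thus log canonical. Inversion of adjunction~\cite{Ka}, applied successively to the components of $D$ through $O$, shows that $(X',\Delta)$ is log canonical near $O$. So the locus where $(X',\Delta)$ is not log canonical is closed, $\TT$-invariant and free of $\TT$-fixed points. Hence it is empty, which is condition~(i).

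Every connected component of the fixed point set of $\KK^*$ contains a $\TT$-fixed point. By~\eqref{eq:res}, the nonzero $\TT$-weights of $\Omega_{X'}(\log D)$ at such a point consist of one root from each pair $\pm\alpha$. This gives condition~(ii), with equality.

To see that $X'$ is of Fano type, take an effective $B$-stable ample divisor $A$. Its support lies in that of $\Delta$. For $0 < \delta \ll \varepsilon \ll 1$, the boundary $\Gamma := (1-\delta)(\Delta - \varepsilon A)$ is klt and $-(K_{X'}+\Gamma)$ is ample.

Now Theorem~\ref{thm:crit} shows that the normalized Chow quotient of $X'$ is of Fano type. It maps onto $Y$ by Lemma~\ref{lem:image}. Normal projective images of varieties of Fano type are of Fano type~\cite[Cor.~5.2]{FG}, and the assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{main2}}
\label{sec:pf2}

We begin by recalling the combinatorial model of the cominuscule varieties. For minuscule posets we refer to~\cite{Wi,Gr}.

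\begin{construction}
\label{constr:poset}
Let $V$ be a minuscule module of a simply laced, simply connected simple group $\hat{G}$. It comes with a graded poset $\Pi$ whose elements $p$ are labelled by nodes $i(p)$ of the Dynkin diagram. Elements of equal label form a chain, and covering relations join adjacent labels. The module $V$ has a weight basis $b_J$ indexed by the order ideals $J \subseteq \Pi$. The Chevalley generator $e_i$ adds an element of label $i$ to~$J$, and $f_i$ removes one; the result is zero if no ideal can be obtained in this way.

For Grassmannians, even dimensional quadrics, spinor varieties and the two exceptional varieties, set $\tau := \mathrm{id}$. For odd dimensional quadrics and Lagrangian Grassmannians, take the vector module of $D_{m+1}$ and the middle exterior power for $A_{2m-1}$, respectively, and let $\tau$ be the diagram involution. It acts on $\Pi$. In all cases, $X$ is the orbit of $[b_\emptyset]$ under $G := \hat{G}^\tau$. The fixed points of the maximal torus $\TT \subseteq G$ are the $x_I := [b_I]$ with $\tau I = I$. The homogeneous coordinate ring $R$ of $X$ is factorial. We write $T_J \in R$ for the coordinate dual to $b_J$.

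Let $\Pi^+$ consist of the elements whose label lies in a chosen one of the two branches interchanged by $\tau$; it is empty for $\tau = \mathrm{id}$. An ideal $J$ is \emph{admissible} if $J \setminus \tau J \subseteq \Pi^+$. The variables of Theorem~\ref{main2} are the $T_J$ with admissible $J$. A monomial in these variables is \emph{standard} if it can be written as
$$
T_{J_1} \cdots T_{J_d}
\qquad \text{with } J_a \cup \tau J_a \subseteq J_{a+1} \text{ for all } a<d.
$$
The map $J \mapsto (J \cap \tau J, J \cup \tau J)$ identifies the admissible ideals with the pairs $A \subseteq B$ of $\tau$-stable ideals such that $\tau$ has no fixed point in $B \setminus A$; the inverse sends such a pair to $A \cup (B \cap \Pi^+)$. These are the admissible pairs of standard monomial theory, and standard monomials correspond to chains $A_1 \subseteq B_1 \subseteq \ldots \subseteq A_d \subseteq B_d$ of such pairs. By~\cite{Se,LMS}, the number of these chains is $\dim R_d$.

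Finally, $\Aut(X)^0$ is the adjoint group of $G$. So an effective $\KK^*$-action is conjugate to one given by a dominant cocharacter, and $\lambda_p$ denotes its value on the simple root~$i(p)$.
\end{construction}

For $\tau$-stable $I$, the set $U_I := X \setminus V(T_I)$ is a translate of the big cell. It is parametrized by $(n^-,n^+) \mapsto n^-n^+ \cdot x_I$, where $n^+$ runs through a product of positive root subgroups and $n^-$ through a product of negative ones, and $T_I(n^-n^+b_I) = 1$ holds. The root coordinates of $n^+$ have nonnegative weights and those of $n^-$ have nonpositive weights. Thus Construction~\ref{constr:vF} applies to $U_I$ and the fixed point component $F$ through $x_I$. For $f \in R_d$ we set $v_I(f) := v_F(f/T_I^d)$.

The next statement says that the standard monomials form an adapted basis, in the sense of~\cite{KM}, for all $v_I$ at once. For $I = \emptyset$, the leading terms in the proof give the familiar Hibi type degeneration, compare~\cite{GL}.

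\begin{proposition}
\label{prop:adapted}
The standard monomials form a basis of $R$. For every $\tau$-stable ideal $I$ and every linear combination $f = \sum c_\mu \mu$ of standard monomials of degree~$d$, we have
$$
v_I(T_J) \ = \ \lambda(J \setminus I),
\qquad\qquad
v_I(f) \ = \ \min(v_I(\mu);\ c_\mu \ne 0).
$$
Moreover, repeated application of the straightening relations to any monomial terminates in a combination of standard monomials.
\end{proposition}

\begin{proof}
On $U_I$ we have $T_J/T_I = \sum_M T_J(n^-b_M)T_M(n^+b_I)$, where $M$ runs through all ideals containing $I \cup J$. The second factor is homogeneous of weight $\lambda(M \setminus I)$ in coordinates of nonnegative weight. This shows
\begin{equation}
\label{eq:lower}
v_I(T_J) \ \ge \ \lambda(J \setminus I).
\end{equation}

For the converse we use another parametrization. Take variables $t_p = t_{\tau p}$, one for each $\tau$-orbit in $\Pi$, and list the orbits by increasing rank. Apply to $b_I$ first the operators $1 + t_pe_{i(p)}$ with $p \notin I$ in increasing order, and then the operators $1 + t_pf_{i(p)}$ with $p \in I$ in decreasing order. The operators of one orbit commute and their product comes from $G$. So evaluation at the resulting vector is a homomorphism $\Phi \colon R \to \KK[t]$.

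The polynomial $\Phi(T_J)$ is a sum of products $t^A = \prod_{p \in A}t_p$ over certain subsets $A \subseteq \Pi$. The symmetric difference $J \triangle I$ is one of them: first add $J \setminus I$, then remove $I \setminus J$. For any occurring $A$ and any label, the set $A \setminus I$ has at least as many elements of this label as $J \setminus I$, and $A \cap I$ has at least as many as $I \setminus J$. Moreover, for each label, the elements of $J \setminus I$ are the lowest ones outside $I$, and those of $I \setminus J$ are the highest ones inside $I$.

Give the variables positive real weights $\omega_p = \omega_{\tau p}$ which are linearly independent over $\QQ$, increase strictly along $\Pi \setminus I$ and decrease strictly along $I$. By the preceding observations, $t^{J \triangle I}$ is the $\omega$-lowest term of $\Phi(T_J)$. Set $\chi_J := 1_J + 1_{\tau J}$. For a monomial $\mu = T_{J_1} \cdots T_{J_d}$ of given degree, the $\omega$-lowest term of $\Phi(\mu)$ determines $\sum \chi_{J_a}$. If $\mu$ is standard, this is the sum of the indicator functions of the chain $A_1 \subseteq \ldots \subseteq B_d$, which in turn determines $\mu$. So the standard monomials of degree~$d$ have pairwise different lowest terms. Hence they are linearly independent. As there are $\dim R_d$ of them, they form a basis.

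Now grade $\KK[t]$ by $\deg t_p := \lambda_p$ for $p \notin I$ and $\deg t_p := 0$ for $p \in I$. Let $v'(f)$ be the least degree occurring in $\Phi(f)$. By the count of labels, $v'(T_J) = \lambda(J \setminus I)$, and $t^{J \triangle I}$ belongs to the part of least degree. So the parts of least degree of the $\Phi(\mu)$, with $\mu$ standard of degree $d$, still have pairwise different $\omega$-lowest terms. We conclude $v'(f) = \min(v'(\mu);\ c_\mu \ne 0)$.

In particular, $v'$ defines a valuation of $\KK(X)$. On each generator $T_J/T_I$ of $\mathcal{O}(U_I)$, its value is nonnegative and at least the weight. The same then holds for every homogeneous function on $U_I$, in particular for the root coordinates. This implies $v' \ge v_F$ on $\mathcal{O}(U_I)$. Together with~\eqref{eq:lower}, we obtain
$$
\min v_I(\mu) \ \le \ v_I(f) \ \le \ v'(f) \ = \ \min v'(\mu) \ \le \ \min v_I(\mu),
$$
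and both formulas follow.

For the last assertion, take $I = \emptyset$ and set $\omega(J) := \sum_{p \in J}\omega_p$. Let $T_MT_{M'}$, with $M \subseteq M'$, occur in the straightening of a nonstandard $T_JT_{J'}$. Comparing lowest terms, we have either $\omega(M) + \omega(M') > \omega(J) + \omega(J')$, or equality holds and $\chi_M + \chi_{M'} = \chi_J + \chi_{J'}$. In the latter case, $\chi_M = \max(\chi_J + \chi_{J'} - 2,0)$. This function is bounded by both $\chi_J$ and $\chi_{J'}$, and it equals neither because $T_JT_{J'}$ is nonstandard. Hence $|M| < \min(|J|,|J'|)$ and $|M|^2 + |M'|^2 > |J|^2 + |J'|^2$. Thus each straightening step increases $(\sum \omega(J_a), \sum |J_a|^2)$ lexicographically. Every nonstandard monomial has a nonstandard quadratic factor, so the process ends with standard monomials.
\end{proof}

\begin{proposition}
\label{prop:list}
Let $X$ be cominuscule and not a projective space, and assume that the action is not a dilation.
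\begin{enumerate}
\item
Every invariant prime divisor of $X$ has trivial generic isotropy group, except for $V(T_r)$ in the reflecting case, where this group has order two.
\item
The prime divisors of $Y$ are $E_{F_1},\ldots,E_{F_l}$ and those induced by the invariant prime divisors of $X$. There are no repetitions in this list.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the chain of a prime divisor $E \subseteq Y$ has length $k \le 2$. For a fixed point component $F$, let $X^+(F)$ and $X^-(F)$ be the sets of points tending to $F$ for $s \to 0$ and $s \to \infty$, respectively. They are orbits of the two opposite parabolic subgroups defined by the action, $F$ is an orbit of their common Levi subgroup, and $\dim X^+(F) + \dim X^-(F) = n + \dim F$.

Let $F^i$ be the component containing $C_i$. The general point of $Z_i$ lies in $W_i := X^-(F^{i-1}) \cap X^+(F^i)$. This intersection is transversal, because the Lie algebras of the two parabolic subgroups span that of $G$. The limit maps are equivariant for the Levi subgroup and so have equidimensional fibers. Hence $W := W_1 \times_{F^1} \ldots \times_{F^{k-1}} W_k$ satisfies
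$$
\dim W \ = \ \dim X^-(F^0) + \dim X^+(F^k) - n \ \le \ n .
$$
Choose levels $c_i$ with $W_i \subseteq X(c_i)$. The map $W \to \prod Y_{c_i}$ is constant on the orbits of $(\KK^*)^k$, so its image has dimension at most $n-k$.

Let $\kappa$ be an algebraic closure of $\KK(E)$. Lift the $\kappa$-point of $Y_{c_i}$ given by $\KK(Z_i)^{\KK^*} \subseteq \kappa$ to a $\kappa$-point $z_i$ of $Z_i \cap W_i$. The limit of $z_i$ for $s \to 0$ equals that of $z_{i+1}$ for $s \to \infty$. Indeed, on the chart $U_i$ used for Construction~\ref{constr:chain}, both annihilate the functions of nonzero weight and send an invariant function to its residue. So $(z_1,\ldots,z_k)$ lies in $W$, and Lemma~\ref{lem:div}~(i) gives $n-2 \le n-k$.

Each fixed point component $F$ is covered by the charts $U_I$ with $x_I \in F$, since their complement in $F$ is closed, $\TT$-invariant and has no $\TT$-fixed point. By Lemma~\ref{lem:vF}, the map $F \mapsto E_F$ is therefore a bijection from the inner components onto the broken divisors, and the chain of $E_F$ is $\overline{U^+},\overline{U^-}$. So $E_F$ is induced by no divisor of $X$ if $F$ is among $F_1,\ldots,F_l$, by two divisors if $F$ has codimension two, and by exactly one otherwise. A divisor which is not broken is induced by exactly one divisor of~$X$.

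It remains to examine two situations: some $s \ne 1$ fixes a prime divisor pointwise, or there is an inner $F$ of codimension two. The variables $T_J$ are pairwise nonassociated primes of $R$, so at most one of them vanishes on a given prime divisor. In the first situation, all variables but one thus have the same eigenvalue under~$s$. In the second one, looking at the divisors $\overline{U^\pm}$ shows that at most one variable has greater and at most one has smaller weight than those not vanishing on $F$.

In both situations, some $s \ne 1$ has an eigenspace of codimension at most two in~$R_1$. Take a simple root which is nontrivial on $s$. Under the corresponding $\mathrm{SL}_2$, the module $R_1$ then has at most two nontrivial simple summands. The number of such summands is $\binom{m-2}{j-1}$ for the Grassmannian $G(j,m)$, it is $2^{m-3}$ for the spinor variety of $D_m$, it is $6$ and $12$ in the exceptional cases, and it is at least $4$ for the Lagrangian Grassmannians of $\KK^{2m}$ with $m \ge 3$. So $X$ is a quadric. The only nontrivial scaling of a single coordinate that preserves it is $T_r \mapsto -T_r$ for even~$r$. Thus the first situation is the reflecting case with $s=-1$. In the second one, the symmetry of the weights shows that we have a dilation.
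\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For a dilation, both quotients $Y_c$ are the projective space with coordinates $T_2,\ldots,T_r$, and hence so is $Y$.

Assume next that the action is neither a dilation nor reflecting. Grade $R$ by degree and weight. The invariant prime divisors of $X$ correspond to the bihomogeneous primes $g \in R$, up to scalars. Let $E_g \subseteq Y$ be the induced divisors. Take new variables $s_j$ of degree $e_{2+j} \in \ZZ^{2+l}$. For a quotient $f$ of nonzero bihomogeneous elements of $R$ and $a \in \ZZ^l$, set
$$
[f,a] := f \prod_j s_j^{d_ja_j - v_{I_j}(f)},
\qquad
D(f,a) := \sum_g \ord_g(f)E_g + \sum_j a_jE_{F_j}.
$$
The elements $[f,a]$ form a multiplicative group. By Proposition~\ref{prop:list}, the map $D$ identifies its quotient by $\KK^*$ with the group of Weil divisors of $Y$. The elements of degree zero are precisely the nonzero functions in $\KK(Y)$, and $D$ sends each of them to its divisor by Lemmas~\ref{lem:div}~(iii) and~\ref{lem:vF}~(i).

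Consequently, $\Cl(Y)$ is the group of all occurring degrees, and $\mathcal{R}(Y)$ is the subalgebra of $R[s_1^{\pm 1},\ldots,s_l^{\pm 1}]$ spanned by the $[f,a]$ with $D(f,a) \ge 0$. The latter condition means $f \in R$ and $a \ge 0$. Set $S_j := s_j^{d_j}$. If $f = \sum c_\mu\mu$ is the expansion of a bihomogeneous $f \in R$ into standard monomials, then
\begin{equation}
\label{eq:expand}
[f,0] \ = \ \sum_\mu c_\mu \, [\mu,0] \prod_j S_j^{(v_{I_j}(\mu) - v_{I_j}(f))/d_j}.
\end{equation}
The exponents are integers because $\mu/f \in \KK(Y)$, and they are nonnegative by Proposition~\ref{prop:adapted}. So the $[\mu,0]$ form a basis of $\mathcal{R}(Y)$ over $\KK[S_1,\ldots,S_l]$. In particular, the $[T_J,0]$ and the $S_j$ generate $\mathcal{R}(Y)$, and they have the stated degrees. For $f = T_JT_{J'}$, equation~\eqref{eq:expand} is the relation in the Theorem. By the last part of Proposition~\ref{prop:adapted}, the factor ring by these relations is spanned over $\KK[S_1,\ldots,S_l]$ by the standard monomials. Hence it is isomorphic to $\mathcal{R}(Y)$.

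In the reflecting case, $\ord_{T_r}$ restricts to twice the order along $E_{T_r}$. The same argument applies if we admit only those $f$ for which $\ord_{T_r}(f)$ is even and halve the coefficient of $E_{T_r}$ in $D(f,a)$. A bihomogeneous element of $R$ is either even or odd in $T_r$, and the odd ones are divisible by $T_r$. So we obtain the part of the above algebra which is even in $T_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadric}]
Let $T_e$ be the coordinate indexed by $I_j$. On $U_{I_j}$, the variables other than $T_e$ and its partner are coordinates. So a term $q_i$ not involving $T_e$ has the value
$$
v_{I_j}(q_i) \ = \ \max(a_i-c_j,0) + \max(-a_i-c_j,0) \ = \ \max(a_i,|c_j|) - c_j .
$$
The value of the remaining term is the minimum of these numbers, which equals $\max(a_{m-1},|c_j|) - c_j$. Subtracting it and dividing by $d_j$ gives $\eta_{ij}$.
\end{proof}

\begin{example}
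The last example of~\cite{BHK} is the quadric in $\PP_7$ with $(a_0,\ldots,a_3) = (3,3,2,1)$, to which~\cite[Thm.~1.3]{BHK} does not apply. Here the $F_j$ are the four points of weights $\pm 1,\pm 2$, and all $d_j$ equal one. The Cox ring is defined by
$$
(T_0T_1 + T_2T_3)S_1S_2S_3S_4 \ + \ T_4T_5 \ + \ T_6T_7 .
$$
\end{example}

\begin{example}
Let $\KK^*$ act effectively on $G(2,m)$, where $m \ge 4$, via weights $\zeta_1 < \ldots < \zeta_m$ on $\KK^m$. There is one variable $S_{ij}$ for each pair $i<j$ other than $(1,2)$, $(1,3)$, $(m-2,m)$ and $(m-1,m)$. The relations of the Cox ring are
$$
T_{ad}T_{bc} \ - \ T_{ac}T_{bd} \ + \ T_{ab}T_{cd} \prod S_{ij}^{\eta_{ij}},
\qquad a<b<c<d,
$$
where $d_{ij}\eta_{ij}$ is the length of $[\zeta_b,\zeta_c] \cap [\zeta_i,\zeta_j]$.
\end{example}

\section{Proof of Theorem~\ref{main3}}
\label{sec:pf3}

Following Castravet and Tevelev~\cite{CT}, we reduce to a theorem of Goto, Nishida and Watanabe~\cite{GNW}: for the ideal $\mathfrak{p}$ of the curve $(s^{25},s^{29},s^{72})$ in $\KK^3$, the symbolic Rees algebra $\bigoplus_{b \ge 0}\mathfrak{p}^{(b)}$ is not finitely generated. Note that $\mathfrak{p}^{(b)}$ is spanned by the polynomials which are homogeneous for the weights $25,29,72$ and vanish to order at least $b$ at $(1,1,1)$.

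We use two standard facts. On an open subset of a Mori dream space, the section algebra of any finitely generated group of Weil divisors is finitely generated~\cite{Ba}. For an integral algebra graded by a lattice, finite generation passes to the Veronese subalgebra of any finitely generated submonoid, and it can be tested on a subgroup of finite index~\cite[Sec.~1.1.2]{ADHL}.

\begin{lemma}
\label{lem:rees}
Let $Z$ be a smooth projective toric variety with big torus $\TT$. Let $z \colon \TT \to (\KK^*)^m$, where $m \ge 2$, be an epimorphism whose kernel $\TT_0$ is a torus with smooth closure in $Z$. Let $X$ be the blow-up of $Z$ along this closure and consider the action of a subgroup $\KK^* \subseteq \TT_0$. Let $v_1,\ldots,v_N$ be valuations $v_F$ of inner fixed points of $Z$, taken in toric charts, such that the vectors $v_j(z) \in \ZZ^m$ span pairwise different rays. Let $v_0$ be the order of vanishing at $(1,\ldots,1)$. If $Y$ is a Mori dream space, then the following algebra is finitely generated:
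$$
\mathcal{A} \ := \ \bigoplus_{b \in \ZZ^{N+1}}
\{ f \in \KK[z_1^{\pm 1},\ldots,z_m^{\pm 1}];\ v_j(f) \ge b_j \text{ for } j = 0,\ldots,N \}.
$$
\end{lemma}

\begin{proof}
Extend $v_0$ to $\KK(X)$ as the order along the exceptional divisor. By Lemmas~\ref{lem:div}~(iii), \ref{lem:vF} and~\ref{lem:image}, each $v_j$ restricts to a positive multiple of $\ord_{E_j}$ for a prime divisor $E_j \subseteq Y$, and the $E_j$ are pairwise different. By Lemma~\ref{lem:div}~(iii), every prime divisor of the birational model $\TT/\KK^*$ also appears on $Y$. There are only finitely many further prime divisors on $Y$, and the $E_j$ are among them. Remove the others from $Y$. The section algebra of $E_0,\ldots,E_N$ on the remaining open set is
$$
\bigoplus_{b \in \ZZ^{N+1}} \{ f \in \mathcal{O}(\TT)^{\KK^*};\ \ord_{E_j}(f) \ge b_j \text{ for all } j \}.
$$
It is finitely generated, and hence so is its algebra of $\TT_0$-invariants. The latter is the Veronese subalgebra of $\mathcal{A}$ for a subgroup of finite index.
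\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
We prove~(i). The variety $X$ is spherical under $\mathrm{SL}_4$. It embeds into $\PP_3 \times \PP_3 \times G(2,4)$ with anticanonical bundle $\mathcal{O}(2,2,2)$ and thus is Fano. Let $x_i,y_i$ be the coordinates on the two factors and $\zeta_i$ their weights. The differences $a_k := \zeta_k - \zeta_{k-1}$ are $25,29,72$. Set
$$
z_k \ := \ \frac{x_ky_{k-1}}{x_{k-1}y_k},
\qquad k = 1,2,3.
$$
The closure of the kernel of $z$ is the diagonal. Let $v_{ij}$ be the valuation $v_F$ for the pair consisting of the $i$-th and the $j$-th coordinate point. It has the value $\max(\zeta_k-\zeta_i,0)$ on $x_k/x_i$ and the value $\max(\zeta_k-\zeta_j,0)$ on $y_k/y_j$. This gives
$$
v_{k-1,k}(z) \ = \ a_ke_k,
\qquad
v_{03}(z) \ = \ (a_1,a_2,a_3) \ = \ -v_{30}(z).
$$
These five fixed points are inner. Form $\mathcal{A}$ with $v_{01},v_{12},v_{23},v_{03},v_{30}$ as $v_1,\ldots,v_5$. The component of degree $(b,0,0,0,d,-d)$ consists of the polynomials in $z$ which are homogeneous of weighted degree $d$ and vanish to order at least $b$ at $(1,1,1)$. So $\bigoplus \mathfrak{p}^{(b)}$ is a Veronese subalgebra of $\mathcal{A}$. By Lemma~\ref{lem:rees}, the quotient $Y$ is not a Mori dream space.

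We turn to~(ii). Let $X$ be a Mori dream space of dimension $n \le 3$; we may assume the setting of Section~\ref{sec:val}. The quotients $Y_c$ are Mori dream spaces~\cite{Ba}, so $\Cl(Y)$ is finitely generated. As $n-2 \le 1$, Lemma~\ref{lem:div}~(i) shows that the chain of any prime divisor of $Y$ contains a divisor. So all prime divisors of $Y$ are induced from $X$. Let $X^0 \subseteq X$ be the complement of the fixed point set and pull back Weil divisors from $Y$ to $X^0$ with the multiplicities of Lemma~\ref{lem:div}~(iii). Then every section algebra on $Y$ is the algebra of $\KK^*$-invariants of a section algebra on $X^0$, and hence is finitely generated.

For the fourfold, choose coordinates on the lattice of $\PP(25,29,72)$ in which the three primitive ray generators have no zero entry. For each occurring entry $a$, take the regular cone spanned by $(a/|a|,k)$ and $(a,k|a|+1)$, with a different even number $k$ for each $a$. Complete these cones and the rays through $(0,\pm 1)$ to the fan of a smooth projective toric surface $Z_0$. Let $\KK^*$ act via $(0,1)$ and let $z$ be the character $(1,0)$. The fixed point of the cone belonging to $a$ has the weights $1$ and $-|a|$, and its valuation satisfies $v_F(z) = a$.

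Let $C \subseteq Z_0$ be the smooth curve $z=1$, and let $X$ be the blow-up of $Z := Z_0 \times Z_0$ along $C \times C$, with the diagonal action. In the Cox ring of $Z$, the center is given by two irreducible binomials in disjoint sets of variables. They generate a prime complete intersection ideal, so its symbolic and ordinary powers agree. Hence the Cox ring of $X$ is the extended Rees algebra of this ideal, and $X$ is a Mori dream space.

By construction, $Z$ has three inner fixed points whose vectors $v_F(z_1,z_2)$ are the ray generators of $\PP(25,29,72)$. Let $x_1,x_2,x_3$ be the homogeneous coordinates of this plane. Sending an element $f$ of degree $b$ to $fx_1^{-b_1}x_2^{-b_2}x_3^{-b_3} \in \mathfrak{p}^{(b_0)}$ maps the part $b_0 \ge 0$ of the associated algebra $\mathcal{A}$ onto the symbolic Rees algebra. By Lemma~\ref{lem:rees}, the quotient $Y$ is not a Mori dream space.
\end{proof}

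\end{document}
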